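# Exact dissipation and optimal driving in a non-equilibrium Fréedericksz transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breaking a symmetry in finite time costs work. A recent experiment on the Fréedericksz transition found that this cost scales with the ramp rate with an exponent near 0.8, and lowered it threefold by searching over monotonic voltage protocols. Here we solve both problems in the weak-noise limit of the same three-dimensional director model. For a cell of any width, we prove that a monotonic ramp dissipates exactly the condensation energy at a delayed field. The resulting function of the rate includes the saturation, and its local exponent runs from 1 to 2/3. The optimal monotonic protocol is a plateau, whose gain over a linear ramp is unbounded. We then prove that every protocol of duration $\tau$ dissipates asymptotically at least $\mathcal L^2/(\tau-\tau_*)$, where $\mathcal L$ is the thermodynamic length and $\tau_*$ is an explicit waiting time. A non-monotonic protocol attains this bound in narrow cells, and in cells of any width over a window of durations. It beats every monotonic protocol by a diverging factor.

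---

*Introduction.—* A system driven through a continuous transition leaves equilibrium near the critical point and dissipates part of the work done on it. Kibble-Zurek arguments give power laws for this dissipation [1,2], which saturate for fast ramps [3]. Shen *et al.* [4] measured it in the voltage-driven Fréedericksz transition of a nematic. They found an exponent $\kappa\approx0.8$ and compared it with a predicted value of 3/4. Their search over monotonic protocols reduced the dissipation by a factor of three and left the scaling similar. How far this lies from the true minimum remained open.

For slow driving, the standard estimate of the minimum is $\mathcal L^2/\tau$ [5,6]. Basri and Raz showed that $\mathcal L$ can stay finite through a continuous transition [7]. However, that estimate relies on linear response, which fails while the system lingers in the unstable symmetric state. The resulting delay is well understood for a single mode [8,9] and for extended fields [10,11], and has been observed in liquid crystals [12]. Optimal control near such a bifurcation has been studied with additive forcing and a tracking cost [13], rather than with work as the cost.

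In this work, we obtain the dissipation and its minimum for the nonlinear stochastic director model, without assuming linear response or a laterally uniform state. The results are asymptotically exact as the noise becomes weak. The proofs are in Supplementary Notes 1–5.

*Model setup.—* We use the free energy and model A dynamics of Ref. [4], with a lattice as the short-distance cutoff. The cell has thickness $d$, $m$ free layers with spacing $a=d/(m+1)$, and $M\times M$ periodic columns. Site $i=(x,j)$ carries a unit director $n_i=(p_i,z_i)$ with in-plane part $p_i\in\mathbb R^2$. The plates $j=0,m+1$ are anchored at $\hat z$. Up to a term that does not depend on the director,

$$F(n;h)=\frac12\sum_{\langle ii'\rangle}|n_i-n_{i'}|^2-\frac h2\sum_i|p_i|^2 .\tag{1}$$

Here $h=h_c(V/V_{\rm th})^2$ and $h_c=2-2\cos[\pi/(m+1)]$. Energy is measured in units of $\mathcal Ka$ and time in units of $\gamma a^2/\mathcal K$, where $\mathcal K$ is the Frank constant and $\gamma$ the rotational viscosity.

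The directors start aligned with $\hat z$. They follow overdamped Langevin dynamics on the sphere, with generator $-\nabla F\cdot\nabla+T\Delta_{S^2}$. The large parameter is

$$L=\ln(1/T).$$

A protocol is any piecewise Lipschitz $h(t)\in[0,h_f]$ that goes from $0$ to $h_f>h_c$ in time $\tau$. Jumps are allowed. We take $T\to0$ at fixed $m$ and $h_f$, with $\tau\le L^q$ for an arbitrary fixed $q$. Unless stated otherwise, all limits are uniform in the width $M\ge3$, so they cover cells with arbitrarily many domains and defects.

Let $\langle\cdot\rangle$ be the average over sites and noise, with extensive quantities counted per site. The order parameter $Q=\langle|p|^2\rangle$ is the quantity probed by the capacitance. Write $\bar\theta(h)$ for the equilibrium tilt profile and $\bar Q(h)$ for its value of $Q$. The minimum of $F$ per site is $-\Phi(h)$, where

$$\Phi(h)=\frac12\int_0^h\bar Q(h')\,dh'$$

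is the condensation energy. The equilibrium free energy differs from $-\Phi$ by $O(TL)$, which we drop. The dissipated work per site is then

$$W_{\rm diss}=\frac12\int\big[\bar Q(h)-Q\big]\,dh .\tag{2}$$

*Dissipation law and its saturation.—* Above threshold, thermal fluctuations of size $\sqrt T$ are amplified by $e^{\Lambda(t)}$, where

$$\Lambda(t)=\int_0^t(h-h_c)_+\,dt' .$$

Let $t_*$ solve $\Lambda(t_*)=L/2$, and set $t_*=\tau$ if there is no solution.

**Theorem 1.** *Let $\tau=\alpha L$ with $\alpha$ fixed. Let $h$ be a fixed nondecreasing Lipschitz function of $t/\tau$ running from $0$ to $h_f$. Then*

$$W_{\rm diss}\to\Phi\big(h(t_*)\big).\tag{3}$$

The cell stays aligned until $t_*$, releases its condensation energy as heat, and then follows equilibrium. The defects do not contribute at this order.

For fine lattices, $\Phi$ is given by the classical Fréedericksz profile [14]. Let $v=V/V_{\rm th}$, let $k$ be the sine of the mid-plane tilt, and let $\mathbf K(k),\mathbf E(k)$ be the complete elliptic integrals. The first integral of the profile equation gives $v=2\mathbf K/\pi$, $\bar Q=1-\mathbf E/\mathbf K$ and $\Phi=h(2\bar Q-k^2)/2$.

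Now take a linear ramp $V=r_Qt$ in a cell of area $\mathcal A$, and set $t_d=\gamma d^2/\pi^2\mathcal K$. In physical units, Eq. (3) becomes

$$W_{\rm diss}=\frac{\pi^2\mathcal K\mathcal A}{2d}\,v^2\Big(2-k^2-\frac{2\mathbf E}{\mathbf K}\Big),\qquad (v-1)^2(v+2)=\frac{3L\,r_Qt_d}{2V_{\rm th}},\tag{4}$$

with $v$ capped at $v_f=V_f/V_{\rm th}$.

Equation (4) reproduces two features reported in Ref. [4]. Curves for different $V_f$ coincide until they saturate. Saturation occurs at $r_Q\propto(v_f-1)^2(v_f+2)$, which near threshold is the quadratic law of Ref. [3].

Equation (4) is not a power law. Its local exponent is

$$\kappa=\frac{d\ln W_{\rm diss}}{d\ln r_Q}=\frac{2\bar Q\,(v-1)(v+2)}{3v(v+1)(2\bar Q-k^2)} .\tag{5}$$

| Delayed voltage $v$ | $\to1$ | 1.18 | 1.64 | 2.35 | $\to\infty$ |
|---|---|---|---|---|---|
| $\kappa$ | 1 | 0.94 | 0.84 | 0.78 | 2/3 |

The slow-ramp exponent in this limit is therefore 1 rather than 3/4. The formula of Ref. [1] also gives 1 if the susceptibility is taken to be $d\bar Q/dh$, which stays finite at threshold. This suggests that the measured value of 0.8 is a crossover exponent.

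*Optimization.—* We first consider monotonic protocols, the class searched in Ref. [4].

**Theorem 2.** *For $\tau=\alpha L$, the infimum of $W_{\rm diss}$ over all nondecreasing protocols tends to $\Phi(h_p)$, where*

$$h_p=\min\{h_f,\;h_c+L/2\tau\}.\tag{6}$$

*It is approached by rising quickly to a plateau at $h_p$ and completing the ramp just before $\tau$.*

The plateau rises as $\tau$ shrinks and approaches the threshold for long $\tau$. The experimentally optimized protocols show the same trends [4]. Since $\Phi\propto(h-h_c)^2$ near threshold, the optimal monotonic exponent for large $\alpha$ is 2. By Eq. (4), the gain over a linear ramp then approaches $8v_f\tau/(Lt_d)$, which is unbounded.

Monotonicity is itself costly. A monotonic protocol must amplify the fluctuations and release the condensation energy at the same field, although a strong field is best for the first task and a weak field for the second. To separate the two tasks, define

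$$\tau_*=\frac{L}{2(h_f-h_c)},\qquad s=\tau-\tau_*,\qquad \mathcal L=\int_{h_c}^{h_f}\Big[\frac1m\sum_j(\partial_h\bar\theta_j)^2\Big]^{1/2}dh .$$

The length $\mathcal L$ is finite. The *primed protocol* has three steps:

1. Jump to $h_f$ and stay there until a time $t_1=\tau_*+O(\ln L)$, at which the tilt is still small.
2. Drop to $h_c+s^{-3/5}$ and hold for a time of order $s^{3/5}\ln L$.
3. Raise $h$ so that $\bar\theta(h)$ moves at constant speed, reaching $h_f$ at time $\tau$.

Note 3 fixes the two switching times, which require no feedback. Overdriving is a familiar way to speed up liquid crystals [15], and temporarily strengthening an instability has been proposed for supersolid formation [16]. Our contribution is the sharp cost and the proof that no protocol does better.

**Theorem 3.** *Let $s\ge(\ln L)^3$.*

*(a) In a cell of any width, every protocol satisfies*

$$W_{\rm diss}\ge(1-o(1))\,\frac{\mathcal L^2}{\tau-\tau_*}.\tag{7}$$

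*(b) The primed protocol attains this bound if $M\le\sqrt L/\ln L$. It also attains it for every $M$ if $s\le L^\mu$, where $\mu>0$ depends only on $m$ and $h_f$.*

In physical units the minimum is $\gamma\mathcal Ad\,\mathcal L^2/(\tau-\tau_*)$, with $\tau_*=t_dL/[2(v_f^2-1)]$. The linear-response value $\mathcal L^2/\tau$ [5–7] is thus too small by the factor $(\tau-\tau_*)/\tau$.

Now fix $\alpha$ with $\tau=\alpha L>\tau_*$. By Theorem 2, every monotonic protocol, including the thermodynamic geodesic, dissipates an amount bounded away from zero. The primed protocol dissipates $O(1/L)$ in a narrow cell. In a cell of any width it dissipates $O(L^{-\mu})$, because it can finish early and then wait at $h_f$. Its advantage over the best monotonic protocol therefore diverges, and it never uses a voltage above $V_f$.

*Conclusion.—* We have replaced a fitted exponent by an exact weak-noise dissipation law, and a threefold reduction by provable optima with unbounded gain. The lower bound holds for all protocols and all widths.

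Two limitations remain. First, $L$ is only about 7 to 9 in the cell of Ref. [4], so corrections to our limits need not be small there, and we have not fitted its data. In particular, the $\tau^{-2}$ law of Theorem 2 cannot continue beyond $\tau\sim L^2$, where it would cross Eq. (7). Second, for wide cells with $s\gg L^\mu$ we only place the minimum between $\mathcal L^2/s$ and $O(L^{-\mu})$. The exponent $\mu$ is small, and we have not optimized it. Closing this gap would determine the unavoidable energy cost of the defects. The primed protocol can be tested on the existing apparatus by changing only the waveform.

---

## Supplementary Note 1: An energy identity and the equilibrium branch

Positive constants $c,C$ never depend on $T$ or $M$. Those that appear as exponents of $\eta$ or $\varepsilon$ below depend only on $m$ and $h_f$.

Define the mean squared torque $D=\langle|\nabla_iF|^2\rangle$ and the excess energy $G=\langle F\rangle+\Phi(h)\ge0$. Itô's formula gives $d\langle F\rangle=-D\,dt-\frac12Q\,dh+O(T)\,dt$. Hence

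$$W_{\rm diss}=\int_0^\tau D\,dt+G(\tau)+O(T\tau).\tag{S1}$$

An isolated noiseless column that tilts in one vertical plane obeys

$$\dot\theta_j=B_j(\theta,h):=\sin(\theta_{j+1}-\theta_j)+\sin(\theta_{j-1}-\theta_j)+h\sin\theta_j\cos\theta_j,\tag{S2}$$

with $\theta_0=\theta_{m+1}=0$. On $[0,\pi/2]^m$, $B_j$ is nondecreasing in $\theta_{j\pm1}$. Sub- and supersolutions of Eq. (S2) therefore stay ordered.

We use a version of the ground-state substitution familiar from Ginzburg-Landau theory [17]. Given a profile $\hat\theta\in(0,\pi/2)^m$, set

$$S_i=\sin\hat\theta_j,\qquad Z_i=\cos\hat\theta_j,\qquad P_i=p_i/S_i,\qquad R_i=z_i/Z_i .$$

On the plates, $S=0$ and $Z=R=1$. Define

$$H=\frac12\sum_{\langle ii'\rangle}\Big[S_iS_{i'}|P_i-P_{i'}|^2+Z_iZ_{i'}(R_i-R_{i'})^2\Big].$$

**Lemma 1.** *Let $\hat n$ be a laterally uniform planar state with profile $\hat\theta$. For every configuration $n$,*

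$$F(n;h)-F(\hat n;h)=H-\sum_i\frac{B_j(\hat\theta,h)}{2S_iZ_i}\big(|p_i|^2-S_i^2\big).\tag{S3}$$

*Suppose further that $Z_i\ge c$ and $S_i/S_{i'}\le C$ on the free layers. Let $\hat\theta$ vary with velocity $\omega$, and set*

$$\Omega=\max_j\frac{|\omega_j|}{\sin\hat\theta_j},\qquad X=\nabla\sum_i\frac{\omega_j|p_i|^2}{2S_iZ_i}.$$

*Then*

$$\sum_i(z_i-Z_i)^2\le CH,\qquad |(\partial_t+X\cdot\nabla)H|\le C\,\Omega H.\tag{S4}$$

*Proof.* Expanding each bond shows that the elastic energy equals

$$H-\frac12\sum_i\Big[|p_i|^2\frac{(\Delta S)_i}{S_i}+z_i^2\frac{(\Delta Z)_i}{Z_i}\Big]+\text{const},$$

where $\Delta$ is the lattice Laplacian. Insert $z_i^2=1-|p_i|^2$ and $(Z\Delta S-S\Delta Z)_i=\sum_{i'\sim i}\sin(\hat\theta_{i'}-\hat\theta_i)$. Since $H(\hat n)=0$, this gives Eq. (S3).

The first bound in Eq. (S4) follows by summing the differences of $R$ along each column, starting from $R=1$ on a plate.

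For the second bound, note that $\nabla_i|p_i|^2=2(z_i^2p_i,-|p_i|^2z_i)$. It follows that $\partial_t+X\cdot\nabla$ multiplies both $P_i$ and $R_i$ by

$$\rho_i=\frac{\omega_j(z_i^2-Z_i^2)}{S_iZ_i},\qquad |\rho_i|\le C\Omega\,|z_i-Z_i| .$$

Because $\sqrt{S_iS_{i'}}\,|P_i|\le C$ and $|R_i|\le C$, Cauchy-Schwarz bounds the resulting terms by $C\Omega\sqrt H\,[\sum_i(z_i-Z_i)^2]^{1/2}\le C\Omega H$. The weights $S_iS_{i'}$ and $Z_iZ_{i'}$ change at relative rate at most $C\Omega$. ∎

**The equilibrium branch.** For $h\le h_c$ the aligned state minimizes $F$, since $h_c$ is the lowest eigenvalue of $-\Delta$. The corresponding unit vertical mode is $\psi_j\propto\sin[\pi j/(m+1)]$.

For $h>h_c$, minimize the column energy over $[0,\pi/2]^m$. The minimizer $\bar\theta$ is nonzero. If one entry were $0$ or $\pi/2$, the sign of $B_j$ would force its neighbors to take the same value, which leads to a contradiction. Thus $\bar\theta$ is interior and $B(\bar\theta,h)=0$.

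By Eq. (S3), the excess energy equals $H$ with $\hat\theta=\bar\theta$. The minimizers of $F$ are therefore the rotations of this profile. By Eq. (S4), the Hessian $\mathsf H=-\partial B/\partial\theta$ is positive definite. It is tridiagonal with negative off-diagonal entries, so its inverse has positive entries. Hence $\bar\theta$ is smooth and $\partial_h\bar\theta_j>0$.

In the variables $S_j$, the quartic part of the column energy is $\frac18\sum_j(S_{j+1}^2-S_j^2)^2>0$. The bifurcation at $h_c$ is therefore a nondegenerate supercritical pitchfork. Parametrize the branch as $\bar\theta[\ell]$ by arclength in the layer-averaged norm, and let $g(\ell)$ be the corresponding field. Both are smooth down to $\ell=0$, and

$$g(0)=h_c,\qquad g(\mathcal L)=h_f,\qquad \bar\theta_j[\ell]\asymp\ell,\qquad g'(\ell)\asymp\ell,$$

$$B_j(\bar\theta[\ell],h)=\big(h-g(\ell)\big)\sin\bar\theta_j\cos\bar\theta_j.\tag{S5}$$

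## Supplementary Note 2: Control of the noise

We call a quantity *negligible* if it is smaller than every inverse power of $L$. The symbol $\Pi$ denotes a power of $L$ whose exponent depends only on $q$, $m$ and $h_f$.

**Width.** Drive two cells with the same noise on a common square of side $\lceil L^{q+1}\rceil$. The coefficients are Lipschitz and couple only neighbors. Iterating Gronwall's inequality $r$ times bounds the mean squared difference at distance $r$ from the edge by $4(C\tau)^r/r!$. This is negligible at the center. Since $D$ and $G$ are averages of local functions, Eq. (S1) lets us assume $M\le\lceil L^{q+1}\rceil$.

**Small forcing.** While all directors lie in a fixed cap strictly inside the upper hemisphere,

$$dp=[b(p,h)-2Tp]\,dt+\sqrt{2T}\,\sigma(p)\,d\mathsf B .$$

Here $\mathsf B$ is a Brownian motion, $\sigma=1+O(|p|^2)$, and $b-(\Delta+h)p$ is a smooth local function of cubic order.

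Let $d\zeta=-\zeta\,dt+\sqrt{2T}\sigma\,d\mathsf B$ with $\zeta(0)=0$. Apply the exponential martingale inequality on unit time intervals and take a union bound. Outside an event of negligible probability, $|\zeta_i(t)|\le\varrho:=L\sqrt T$ for all $i$ and $t$. We discard such events from now on. Then $y=p-\zeta$ obeys

$$\dot y=b(y,h)+O(\varrho).\tag{S6}$$

**Growth bound.** The propagator of $\Delta+h$ preserves positivity and has the positive eigenvector $\psi$. Its maximum norm from $t'$ to $t$ is therefore at most $Ce^{\Lambda(t)-\Lambda(t')}$.

In Duhamel's formula for Eq. (S6), the forcing contributes at most $\Pi\sqrt Te^{\Lambda(t)}$. The cubic term changes this bound by a relative amount $\Pi Te^{2\Lambda(t)}$. A continuity argument gives, for every protocol and a large enough constant $q_0$,

$$\max_i|p_i(t)|\le\Pi\,e^{\Lambda(t)-L/2}\le L^{-1}\qquad\text{while }\Lambda(t)\le L/2-q_0\ln L.\tag{S7}$$

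**No overshoot.** Let $\theta^*_j$ be the largest polar angle of $y$ in layer $j$. The polar torque on site $i$ from a neighbor $i'$ is at most $\sin(\theta_{i'}-\theta_i)$. At a maximizing site the lateral torques are thus nonpositive, so $\dot\theta^*\le B(\theta^*,h)+O(\varrho)$.

Let $h^+(t)\ge\max\{h(t),h_c\}$ be nondecreasing. By Eq. (S5), $B_j(\bar\theta(h^++\sqrt\varrho),h)\le-c\varrho^{3/4}$, which dominates the forcing. The inequality

$$\theta^*\le\bar\theta(h^++\sqrt\varrho)\tag{S8}$$

is therefore preserved in time. This has two consequences, up to negligible errors:

- With $h^+=h_f$, the cap is never left and $Q\le\bar Q(h_f)$ for every protocol.
- For nondecreasing protocols, $Q\le\bar Q(h)$ at all times.

## Supplementary Note 3: Formation of the ordered state

The argument has a Gaussian stage followed by local saturation, as in the Allen-Cahn analysis of Ref. [11]. Let $\eta$ be a fixed inverse power of $L$.

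**Lemma 2.** *Take a nondecreasing protocol for which $\Lambda$ passes $L/2$ within a time $O(L)$, and follow it up to a deterministic time $t_1$, defined below, with $\Lambda(t_1)=L/2+O(\ln L)$. Let $\varepsilon\ge\eta$ and*

$$t_2=t_1+C_1\varepsilon^{-1}\ln(1/\eta),$$

*where $C_1$ is a large constant. On $(t_1,t_2]$, let $h$ be nondecreasing with values in $[h_c+\varepsilon,\,h_c+\varepsilon+\eta^2]$. Then*

$$Q(t_1)\le\eta,\qquad G(t_2)\le C\eta^2 .$$

*This holds for all $M$ if $\eta=L^{-\mu_0}$, with $\mu_0>0$ a small constant. It holds for any inverse power $\eta$ if $M\le\sqrt L/\ln L$.*

*Proof.* **Step 1: the Gaussian seed.** Let $du=(\Delta+h)u\,dt+\sqrt{2T}\,d\mathsf B$ with $u(0)=0$. Let $f_x\in\mathbb R^2$ be its component along $\psi$. Summing over the eigenvalues $\lambda$ of minus the lateral Laplacian gives

$$A(t)^2:=\langle|f_x|^2\rangle=\frac{4T}{M^2}\int_0^te^{2\int_{t'}^t(h-h_c)}\sum_\lambda e^{-2\lambda(t-t')}\,dt'.\tag{S9}$$

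Since $h$ is nondecreasing, the largest value of $\int_{t'}^t(h-h_c)$ is $\Lambda(t)$. For $t\ge1$, $A$ therefore lies within a factor $\Pi$ of $e^{\Lambda-L/2}$. The lower bound uses only the term $\lambda=0$.

Let $t_0$ be the first time at which $A=A_0:=L^{-q_1}$, with $q_1$ large. Then $\Lambda(t_0)=L/2+O(\ln L)$ and $h(t_0)-h_c\ge\Lambda(t_0)/t_0\ge c$.

The higher vertical modes are amplified by at most $e^{(1-c)\Lambda}$, so they are negligible at $t_0$. Now apply Duhamel's formula to $p-u$, using Eq. (S7). The cubic drift contributes at most $\Pi A_0^3$. The noise difference has $|\sigma-1|\le\Pi A_0^2$. Treated as in Eq. (S6), it also contributes at most $\Pi A_0^3$. The term $2Tp$ contributes negligibly. Thus

$$p_{x,j}(t_0)=f_x\psi_j+O(\Pi A_0^3).\tag{S10}$$

The seed is laterally smooth. In Eq. (S9), ages $t-t'$ below $L/[4(h_f-h_c)]$ contribute only $O(L\sqrt T)$. For a lateral difference of $f$, the summand acquires a factor at most $\lambda$. For $r\ge1$,

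$$\sum_\lambda\lambda e^{-2\lambda r}\le\frac1r\sum_\lambda e^{-\lambda r}\le\frac Cr\sum_\lambda e^{-2\lambda r},$$

because the last two sums are both comparable to $(1+M/\sqrt r)^2$. Lateral differences of $f$ therefore have root mean square at most $\beta A_0$, with $\beta=CL^{-1/2}$.

If $M\le\sqrt L/\ln L$, every nonzero $\lambda$ exceeds $c(\ln L)^2/L$. In that case $\beta$ can be taken to be any inverse power of $L$. In both cases we choose $q_1$ so that $\Pi A_0^2\le\beta$ and $A_0\ll\eta$.

Finally, Gaussianity gives $\max_x|f_x|\le A_0\ln L$ outside a negligible event. It also gives $\Pr(|f_x|<\eta A_0)\le\eta^2$.

**Step 2: the columns decouple.** Define $t_1$ by

$$A_0\exp\int_{t_0}^{t_1}(h-h_c)\,dt=\eta,$$

so that $t_1-t_0=O(\ln L)$. Let $\tilde y$ be the field in which each column evolves separately by Eq. (S2), starting from $f_x\psi$ at time $t_0$. Put $\vartheta(t)=\max_i\max\{|y_i|,|\tilde y_i|\}$.

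On $[t_0,t_1]$, Duhamel's formula gives $\vartheta\le C\eta\ln L\;e^{-c(t_1-t)}$, and hence $Q(t_1)\le\eta$. It also gives $\tilde y_x(t_1)=(1+o(1))(\eta/A_0)f_x\psi$. On $[t_1,t_2]$, Eq. (S8) gives $\vartheta^2\le C\varepsilon$.

The Jacobians of $b$ and of its single-column part are each, up to $O(\vartheta^2)$, symmetric matrices with top eigenvalue $h-h_c$. Root mean square differences between solutions therefore grow by at most

$$\mathcal E(t)=\exp\int_{t_0}^t(h-h_c+C\vartheta^2)\,dt',\qquad A_0\mathcal E(t_2)\le\eta^{-C}.$$

Comparing $y$ with its lateral translates bounds its lateral differences by $C\beta A_0\mathcal E(t)$. These differences in turn bound the force omitted from the equation for $\tilde y$. Together with Eq. (S10), this gives

$$\langle|y-\tilde y|^2\rangle^{1/2}\le C(1+t-t_0)\,\beta A_0\mathcal E(t).$$

At $t_2$ both bounds are at most $\beta\eta^{-C}$. This is below $\eta$ in either case of the lemma.

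**Step 3: the columns relax.** Let $g(\ell_0)=h_c+\varepsilon$, so that $\ell_0^2\asymp\varepsilon$. A column with $|f_x|\ge\eta A_0$ has all its angles above $c\eta^2$ at $t_1$. By Eq. (S5), $\bar\theta[\ell_-(t)]$ is a subsolution when

$$\dot\ell_-=c\,\ell_-(\ell_0^2-\ell_-^2).$$

Starting from a small multiple of $\eta^2$, $\ell_-$ comes within $\eta$ of $\ell_0$ by time $t_2$ if $C_1$ is large. The profile $\bar\theta(h_c+\varepsilon+\eta^2)$ is a supersolution. The column thus ends within $C\eta$ of a minimizer.

The excess energy of a column is at most $C$ times its squared distance from the minimizers. The exceptional columns have probability at most $\eta^2$, and the lateral energy is $O(\eta^2)$ by Step 2. Hence $G(t_2)\le C\eta^2$. ∎

## Supplementary Note 4: Monotonic and primed protocols

**The remaining ramp.** After $t_2$, let $h=g(\ell(t))$ with $0\le\dot\ell\le w$ and $w\ll\ell_0^3$. Let $\hat\theta$ solve Eq. (S2) starting from $\bar\theta(h(t_2))$, and let $\hat Q$ be its value of $Q$. By comparison, $\hat\theta$ is nondecreasing in time and

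$$\bar\theta[\ell-C_2w/\ell^2]\le\hat\theta\le\bar\theta[\ell].\tag{S11}$$

Indeed, the left side moves with speed at most $2w$, while its drift in Eq. (S5) is at least $cC_2w$. It is therefore a subsolution for large $C_2$. In particular, Lemma 1 applies to $\hat\theta$, and

$$0\le\bar Q-\hat Q\le Cw/\ell .$$

Take $\omega=B(\hat\theta,h)$ in Lemma 1. Equation (S3) then reads $-\nabla F=-\nabla H+X$. The second derivatives of $H$ are bounded, so Itô's formula and Eq. (S4) give

$$\frac{d\langle H\rangle}{dt}\le C\Omega\langle H\rangle+CT .$$

Since $\hat\theta$ is nondecreasing, $\int\Omega\,dt\le C+C|\ln\varepsilon|$. Initially $\langle H\rangle=G(t_2)\le C\eta^2$. Gronwall's inequality and Eq. (S4) give

$$|Q-\hat Q|\le C\eta\,\varepsilon^{-C_3}\qquad(t_2\le t\le\tau).\tag{S12}$$

This estimate holds whatever the defects do after $t_2$.

**Proof of Theorems 1 and 2.** Take any nondecreasing protocol. Let $t_-$ be the time at which $\Lambda=L/2-q_0\ln L$. If this value is not reached, set $t_-=\tau$ and $h(t_-)=h_f$.

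Before $t_-$ we have $Q=o(1)$ by Eq. (S7). After $t_-$ we have $Q\le\bar Q+o(1)$. Equation (2) then gives

$$W_{\rm diss}\ge\Phi(h(t_-))-o(1).$$

In Theorem 1, $h(t_-)\to h(t_*)$. In Theorem 2, either $h(t_-)=h_f$ or $h(t_-)-h_c\ge\Lambda(t_-)/\tau$. This proves both lower bounds.

For the upper bound in Theorem 1, the case $t_*=\tau$ follows from $Q\ge0$. Otherwise apply Lemma 2 with $\eta=L^{-\mu_0}$ and $\varepsilon=h(t_1)-h_c\ge c$. Both $t_1$ and $t_2$ equal $t_*+O(\ln L)$. Between them $h$ varies by $O(L^{-1}\ln L)\le\eta^2$, as the lemma requires.

The part of Eq. (2) before $t_2$ is at most $\Phi(h(t_2))$, which tends to $\Phi(h(t_*))$. The remainder is $o(1)$ by Eqs. (S11) and (S12), with $w=O(1/L)$. This proves Theorem 1.

For Theorem 2 with $h_p<h_f$, apply Theorem 1 to a plateau slightly above $h_p$, joined to the endpoints by short linear pieces. Then $t_*$ lies on the plateau. If $h_p=h_f$, any nondecreasing protocol attains the limit. ∎

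**Proof of Theorem 3(b).** Apply Lemma 2 with $h=h_f$ up to $t_1$ and with $\varepsilon=s^{-3/5}$. Then $t_1=\tau_*+O(\ln L)$. Since $s\ge(\ln L)^3$, the hold lasts $o(s)$. The final ramp therefore has constant speed $w=(1+o(1))\mathcal L/s$, and $w/\ell_0^3=O(s^{-1/10})$.

We need $\eta\le s^{-C_3-2}$. In a narrow cell this can always be arranged. For general $M$ it holds when $s\le L^\mu$ with $\mu=\mu_0/(C_3+2)$.

The two jumps contribute $\Phi(h_c+\varepsilon)+O(Q(t_1))=O(s^{-6/5})$ to Eq. (2). The hold contributes nothing. By Eq. (S12), replacing $Q$ with $\hat Q$ on the final ramp causes an error $o(1/s)$.

It remains to evaluate $\frac12\int(\bar Q-\hat Q)\,g'\,d\ell$. Put $\delta=\hat\theta-\bar\theta[\ell]$. On any range of $\ell$ bounded away from zero, Eq. (S11) gives $\delta=O(w)$, so

$$\dot\delta=-\mathsf H\delta-w\bar\theta'+O(w^2).$$

There $\mathsf H$ is uniformly positive, and hence $\delta=-w\mathsf H^{-1}\bar\theta'+o(w)$ at each fixed $\ell>0$. Differentiating $B(\bar\theta,g)=0$ gives $(\mathsf H\bar\theta')_j=g'\sin\bar\theta_j\cos\bar\theta_j$. In the layer-averaged inner product, this yields

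$$\tfrac12(\bar Q-\hat Q)\,g'=-(\mathsf H\bar\theta',\delta)+O(w^2)=w+o(w).$$

By Eq. (S11) and $g'\le C\ell$, the integrand is at most $Cw$ over the whole ramp. Dominated convergence gives

$$W_{\rm diss}=(1+o(1))\,w\mathcal L=(1+o(1))\,\mathcal L^2/s .\qquad∎$$

## Supplementary Note 5: Lower bound for all protocols

We prove Theorem 3(a). The idea is that any cheap protocol must carry almost every column along the equilibrium branch.

Every protocol has $\Lambda(t)\le(h_f-h_c)t$. By Eq. (S7), $Q=o(1)$ up to the time $\tau-s'$, where

$$s'=s+\frac{q_0\ln L}{h_f-h_c}=(1+o(1))\,s .$$

We may assume $W_{\rm diss}\le\mathcal L^2/s'$, since otherwise there is nothing to prove. Equation (S1) then gives

$$\int_0^\tau D\,dt+G(\tau)\le\frac Cs,\qquad \int_{\tau-s'}^\tau\sqrt D\,dt\le C.\tag{S13}$$

Define an effective field $\hat h(t)$ by $\bar Q(\hat h)=Q(t)$. It satisfies $\hat h\le h_f+o(1)$ by Eq. (S8), and $\hat h(\tau)\to h_f$ by Eqs. (S4) and (S13).

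Fix a small $\delta_0>0$. Let $t_\delta$ be the last time at which $\hat h=h_c+\delta_0$, so that $t_\delta>\tau-s'$. We work on $[t_\delta,\tau]$ and allow constants to depend on $\delta_0$. Set

$$J(t)=\langle F(n;\hat h)\rangle+\Phi(\hat h).$$

This is $\langle H\rangle$ for the reference profile $\bar\theta(\hat h)$. Since $\Phi$ is convex, $\hat h$ minimizes $\langle F(n;\cdot)\rangle+\Phi(\cdot)$. In particular, $J(\tau)\le G(\tau)\le C/s$.

**The applied field is close to $\hat h$.** Use Lemma 1 with the field in place of time and with $\omega=\partial_h\bar\theta$. The mean of $\partial_hH$ is $(\bar Q-Q)/2$, which vanishes at $\hat h$. Equation (S4) therefore gives

$$|\langle X\cdot\nabla F(n;\hat h)\rangle|\le CJ .$$

Moreover,

$$\tfrac12(h-\hat h)\,\langle X_i\cdot\nabla_i|p_i|^2\rangle=\langle X\cdot\nabla F(n;\hat h)\rangle-\langle X\cdot\nabla F(n;h)\rangle .$$

The average on the left equals $\langle2\omega_jz_i^2|p_i|^2/(S_iZ_i)\rangle$. By Eq. (S4), it exceeds a positive constant as long as $J$ is small. The last term on the right is at most $C\sqrt D$ in magnitude. Hence

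$$|h-\hat h|\le C(J+\sqrt D).$$

**The state stays near the branch.** Since $\hat h$ is a minimizer, its variation does not contribute to $\dot J$. Itô's formula gives

$$\dot J=-D-\tfrac12(h-\hat h)\,\langle\nabla_i|p_i|^2\cdot\nabla_iF(n;h)\rangle+O(T).$$

It follows that

$$|\dot J|\le C\big(D+J\sqrt D+T\big).$$

Integrate backward from $\tau$ and use Eq. (S13). Gronwall's inequality and continuity give $J\le C/s$ on all of $[t_\delta,\tau]$. By Eq. (S4), the pair $(|p_i|,z_i)$ is then within $O(s^{-1/2})$, in root mean square, of $(\sin\bar\theta_j,\cos\bar\theta_j)$ evaluated at $\hat h(t)$.

**The distance traveled.** Fix fields $h_c+\delta_0=h_0<h_1<\dots<h_r<h_f$. From $t_\delta$ onward, $\hat h$ first reaches them in this order.

Between two such times, the root mean square displacement of $n$ is at most $\int\sqrt D\,dt$ plus a negligible noise term. The map $n\mapsto(|p|,z)$ does not increase distances. Consequently, the polygon through the points $(\sin\bar\theta,\cos\bar\theta)$ at $h_0,\dots,h_r$ has length at most

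$$\int_{\tau-s'}^\tau\sqrt D\,dt+o(1)\le\sqrt{s'\,W_{\rm diss}}+o(1).$$

The errors are uniform in the protocol and in $M$. The supremum of these polygon lengths, over $\delta_0$ and over partitions, is $\mathcal L$. Hence $\liminf s\,W_{\rm diss}\ge\mathcal L^2$, which is Eq. (7). ∎
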